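# Limsup behaviors of selfsimilar additive processes: a short proof by level crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{X(t)\}$ be an $H$-selfsimilar process on $\mathbb R^d$ with independent increments. Watanabe and Yamamuro (2010) found an integral test for the almost sure value $C$ of $\limsup |X(t)|/(t^Hg(|\log t|))$, and decided when $g$ can be chosen so that $C=1$. Short proofs of these theorems are given. The test is obtained by counting level crossings of the rescaled running maximum. Upcrossings and downcrossings are equally likely, so one argument covers both $t\to\infty$ and $t\to0$, and the growth condition on $g$ formerly imposed at zero is removed. The theory of O-subexponential distributions is replaced by one elementary recursion.

*Keywords:* selfsimilar process, integral test, Borel–Cantelli lemma, dominated variation.
*MSC:* 60G18, 60G51, 60E07.

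## 1. Introduction

Sato (1991) characterized the selfsimilar processes with independent increments and began the study of their growth. Watanabe (1996) treated the increasing processes, Watanabe (2002) the discrete-time analogue, and Yamamuro (2003) a class of two-sided processes. The general case on $\mathbb R^d$ was settled by Watanabe and Yamamuro (2010), cited below as [WY]. Related tests are due to Pardo (2007) for positive selfsimilar Markov processes, and to Grahovac and Kevei (2024) for superpositions of Ornstein–Uhlenbeck type processes.

Below, $|x|$ is the Euclidean norm, and monotonicity is never meant strictly.

**Definition 1.1.** Let $H>0$. An $\mathbb R^d$-valued process $\{X(t):t\ge0\}$ is an *$H$-selfsimilar additive process* if it has càdlàg paths and independent increments, and $\{X(ct)\}\stackrel{d}{=}\{c^HX(t)\}$ for each $c>0$.

We fix such a process and assume, as in [WY], that it is not deterministic. Let $\mathcal G_1$ be the class of positive increasing functions on $[0,\infty)$ that tend to infinity. For $g\in\mathcal G_1$ we study the law

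$$\limsup\frac{|X(t)|}{t^Hg(|\log t|)}=C\quad\text{a.s.},\tag{1.1}$$

where either $t\to\infty$ or $t\to0$. The key theorem of [WY] identifies $C$ and leads to the answers to two problems.

**Problem 1.** For which processes can $g$ be chosen so that $C=1$?

**Problem 2.** For the other processes, which $g$ give $C=0$ and which give $C=\infty$?

The proof in [WY] has three substantial parts.

- A maximal inequality is derived by splitting off a compound Poisson part and applying sharp tail estimates for infinitely divisible laws.
- Increments are summed along geometric sequences, separately at the two ends, and results of Watanabe (2002) are imported. At zero it is assumed that $\limsup_{x\to\infty}g(x+1)/g(x)<e^H$.
- For the two problems, a multivariate extension of the O-subexponential theory of Shimura and Watanabe (2005) is developed.

We avoid all three. The main observation is that $Z(t)=t^{-H}\sup_{s\le t}|X(s)|$ is stationary in $\log t$ and can cross a high level upwards only through a large increment of $X$. By stationarity, a downcrossing has the same probability as an upcrossing. The Borel–Cantelli lemma of Barndorff-Nielsen (1961) then gives the upper bound at both ends at once. For the two problems, the O-subexponential theory is replaced by the inequality of Hoffmann-Jørgensen (1974) and a recursion.

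Several ingredients are not new. Lemmas 3.2, 3.4 and 4.1 are classical, and we include their short proofs. The lower bound is the usual Borel–Cantelli argument, whose discrete-time counterpart is Lemma 5.2 of Watanabe (2002). From [WY] we take the refinement of the time grid, the step function in the proof of Theorem 2.2 and, with modified events, the estimates (3.5) and (3.6). No result of those two papers is assumed. The further problems and examples in [WY] are not treated.

Section 2 states the theorems, Section 3 compares tails, and Section 4 proves the theorems.

## 2. Answers to the two problems

For $l\in\mathbb N$ and $r>0$, put

$$D_l:=X(1)-X(e^{-l}),\qquad G_l(r):=P(|D_l|>r),\qquad L(r):=P(r<|X(1)|\le e^{3H}r).$$

We use four textbook facts from Sato (1999). None of them is needed for Theorem 2.1 (i) and (ii).

**(a)** The law of $X(1)$ is selfdecomposable, and the image of its Lévy measure under $x\mapsto|x|$ is $K(r)r^{-1}dr$ for a decreasing function $K\ge0$ (Theorems 16.1 and 15.10). Hence $D_1$ is infinitely divisible, and its Lévy measure $\eta$ has image $(K(r)-K(e^Hr))r^{-1}dr$.

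**(b)** The number of jumps of $X$ during $(e^{-1},1]$ that lie in a Borel set $B$ bounded away from $0$ is Poisson with mean $\eta(B)$ (Theorem 19.2).

**(c)** An infinitely divisible law other than a point mass has unbounded support (Corollary 24.4). Thus $G_1(r)>0$ for all $r$, since a constant $D_1$ would make $X$ deterministic.

**(d)** An infinitely divisible law whose Lévy measure has bounded support has all exponential moments (Lemmas 25.6 and 25.7).

We write $f_1\asymp f_2$ if $f_1(r)/f_2(r)$ stays between two positive constants for large $r$. We write $f\in OR$ if $f$ is eventually positive and $f(cr)\asymp f(r)$ for each $c>0$. Put $g^{-1}(u):=\sup\{x\ge0:g(x)<u\}$, with $\sup\emptyset=0$.

The next three theorems are Theorems 2.1–2.3 of [WY], with no additional hypothesis at zero.

**Theorem 2.1.** *Let $g\in\mathcal G_1$.*

*(i) There is $C\in[0,\infty]$ for which (1.1) holds both as $t\to\infty$ and as $t\to0$.*

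*(ii) This $C$ is the unique element of $[0,\infty]$ such that*

$$\int_0^\infty G_l(\delta g(x))\,dx=E\,g^{-1}(|D_l|/\delta)\ \begin{cases}<\infty&\text{for all } l,\text{ if }\delta>C,\\ =\infty&\text{for some } l,\text{ if }0<\delta<C.\end{cases}\tag{2.1}$$

*(iii) Suppose that $h:=1\vee g^{-1}$ is submultiplicative, that is, $h(u+v)\le c\,h(u)h(v)$ for some $c$ and all $u,v\ge0$. Then $C$ is also characterized by*

$$\int_1^\infty\frac{K(r)-K(e^Hr)}{r}\,g^{-1}(r/\delta)\,dr\ \begin{cases}<\infty&\text{if }\delta>C,\\ =\infty&\text{if }0<\delta<C.\end{cases}\tag{2.2}$$

*If moreover $\limsup_{r\to\infty}K(e^Hr)/K(r)<1$, the numerator in (2.2) may be replaced by $K(r)$.*

In [WY], submultiplicativity is required of $g^{-1}(|x|)$. Since $g^{-1}$ vanishes near $0$, that requirement has to be read for large arguments. By monotonicity it is then the hypothesis of (iii).

Let $F$ be any one of $G_1$, $K$, $L$. Problems 1 and 2 are answered as follows, at either end.

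**Theorem 2.2.** *Some $g\in\mathcal G_1$ satisfies (1.1) with $C=1$ if and only if $F\notin OR$.*

**Theorem 2.3.** *Let $F\in OR$ and $g\in\mathcal G_1$. Then $C=0$ if $\int_0^\infty F(g(x))\,dx<\infty$, and $C=\infty$ otherwise.*

## 3. Results on tails

Fix $g\in\mathcal G_1$. For a random vector $Y$, define

$$\|Y\|:=\inf\Big\{\delta>0:\int_0^\infty P(|Y|>\delta g(x))\,dx<\infty\Big\},\qquad\inf\emptyset=\infty.$$

By Fubini's theorem the integral equals $E\,g^{-1}(|Y|/\delta)$. By monotonicity, for any $a>0$, it is finite exactly when $\sum_nP(|Y|>\delta g(an))$ is finite.

**Lemma 3.1.** *(i) If $Y_1,Y_2,\dots$ are independent copies of $Y$ and $a>0$, then $\limsup_n|Y_n|/g(an)=\|Y\|$ a.s.*

*(ii) If $P(|V|>r+a)\le2P(|W|>r)$ for some $a$ and all $r>0$, then $\|V\|\le\|W\|$.*

*(iii) If $U$ and $V$ are independent, then $\|V\|\le\|U+V\|$.*

*Proof.* Assertion (i) is the pair of Borel–Cantelli lemmas. Assertion (ii) holds because $\delta g(x)+a\le\delta'g(x)$ for $\delta'>\delta$ and large $x$. For (iii), choose $a$ with $P(|U|\le a)\ge1/2$ and apply (ii) with $W=U+V$. ∎

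Let $M_l:=\sup_{e^{-l}\le t\le1}|X(t)-X(e^{-l})|$, and let $J_l$ be the largest norm of a jump of $X$ during $(e^{-l},1]$. Then $J_l\le2M_l<\infty$. The next two inequalities are those of Ottaviani and of Hoffmann-Jørgensen.

**Lemma 3.2.** *Choose $a>0$ with $P(M_l\le a)\ge1/2$. For all $r>0$,*

$$P(M_l>r+2a)\le2G_l(r),\tag{3.1}$$

$$G_l(4r)\le P(J_l\ge r)+P(M_l>r)^2.\tag{3.2}$$

*Proof.* Divide $[e^{-l},1]$ into $n=2^m$ equal parts by points $s_0<\dots<s_n$, and put $S_k:=X(s_k)-X(s_0)$. Let $B_k(u)$ be the event that $k$ is the first index with $|S_k|>u$. These events are disjoint, $B_k(u)$ is independent of $S_n-S_k$, and $|S_n-S_k|\le2M_l$.

On $B_k(r+2a)\cap\{|S_n-S_k|\le2a\}$ we have $|D_l|>r$. Summing over $k$ gives

$$\tfrac12P\big(\max_k|S_k|>r+2a\big)\le G_l(r).$$

If $|D_l|>4r$ and no step exceeds $r$ in norm, then some $B_k(r)$ occurs with $|S_k|\le2r$, and so $|S_n-S_k|>2r$. Hence

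$$G_l(4r)\le P\big(\max_k|S_k-S_{k-1}|>r\big)+P(M_l>r)^2.$$

Let $m\to\infty$. Since the paths are càdlàg, $\max_k|S_k|\uparrow M_l$ and $\limsup\max_k|S_k-S_{k-1}|\le J_l$. This proves both inequalities. ∎

The following proposition is needed only for Theorems 2.2 and 2.3.

**Proposition 3.3.** *Let $F$ be $K$ or $L$. Then $F\in OR$ if and only if $G_1\in OR$, and in that case $F\asymp G_1$.*

*Proof.* Write $G:=G_1$ and $q:=e^H$. We first find $\lambda>1$ and $\varepsilon(r)\to0$ such that, for large $r$,

$$F(r)\le\lambda G(r/\lambda),\qquad G(\lambda r)\le\lambda F(r)+\varepsilon(r)\,G(r/\lambda).\tag{3.3}$$

As $G$ decreases, each inequality persists when $\lambda$ is increased.

*The case $F=K$.* Put $N(r):=\eta(|x|>r)=\int_r^{qr}K(s)s^{-1}ds$, so that $HK(qr)\le N(r)\le HK(r)$. By (b), $P(J_1\ge r)=P(J_1>r)=1-e^{-N(r)}$, which lies between $N(r)/2$ and $N(r)$ for large $r$. By (3.1), $P(M_1>2r)\le2G(r)$ for large $r$. Using $J_1\le2M_1$ for the first bound and (3.2) for the second, we get

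$$HK(4qr)\le2P(J_1>4r)\le4G(r),\qquad G(8r)\le HK(2r)+4G(r)^2.\tag{3.4}$$

This gives (3.3).

*The case $F=L$.* Put $T(r):=P(|X(1)|>r)$ and $X':=X(e^{-1})$. Then $X(1)=D_1+X'$ is an independent sum, and $P(|X'|>r)=T(qr)$. With $p:=\sqrt q$, the triangle inequality gives $T(r)\le G((1-p^{-1})r)+T(pr)$. Applying this at $r,pr,\dots,p^5r$, we obtain

$$L(r)=T(r)-T(p^6r)\le6\,G((1-p^{-1})r).\tag{3.5}$$

The events $\{|D_1|>2r,\ |X'|\le r\}$ and $\{|D_1|\le(q^2-1)r,\ |X'|>q^2r\}$ are disjoint, and each implies $|X(1)|>r$. Their probabilities therefore sum to at most $T(r)$, which rearranges to

$$G(2r)\,(1-T(qr))\le L(r)+T(q^3r)\,G((q^2-1)r).\tag{3.6}$$

Since $T(r)\to0$, we again have (3.3).

*Conclusion.* If $G\in OR$, the last term in (3.3) is $o(G(\lambda r))$. Hence $F\asymp G$ and $F\in OR$.

Conversely, let $F\in OR$. Put $r_n:=\lambda^{2n}$ and, for large $n$, $w_n:=G(r_n)/F(r_n)$. Take $r=\lambda r_n$ in the second inequality of (3.3) and divide by $F(r_{n+1})$. This gives

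$$w_{n+1}\le O(1)+o(1)\,w_n,$$

so $(w_n)$ is bounded. By the first inequality of (3.3),

$$G(r_n)=O(F(r_n))=O(F(\lambda r_{n+1}))=O(G(r_{n+1})).$$

As $G$ decreases, it follows that $G\in OR$. ∎

The last lemma is needed only for Theorem 2.1 (iii). It is a case of the Kruglov–Sato moment criterion (Sato, 1999, Theorem 25.3), with the standard proof.

**Lemma 3.4.** *If $h=1\vee g^{-1}$ is submultiplicative, then for every $l$,*

$$\|D_l\|=\inf\Big\{\delta>0:\int_{|x|>1}g^{-1}(|x|/\delta)\,\eta(dx)<\infty\Big\}.$$

*Proof.* We may replace $g^{-1}$ by $h$ in all finiteness conditions. For independent $U$ and $V$,

$$Eh(|U+V|/\delta)\le c\,Eh(|U|/\delta)\,Eh(|V|/\delta).$$

Together with Lemma 3.1 (iii), this gives $\|U+V\|=\|U\|\vee\|V\|$. Now $D_l$ is a sum of independent vectors distributed as $e^{-jH}D_1$, $0\le j<l$. Hence $\|D_l\|=\|D_1\|$.

Write $D_1\stackrel d=U+V$ with $U,V$ independent, where $V$ is compound Poisson with Lévy measure $1_{\{|x|>1\}}\eta(dx)$ and the Lévy measure of $U$ has bounded support. Since $h(u)\le(ch(1))^{u+1}$, fact (d) gives $\|U\|=0$. Put $m:=\eta(|x|>1)$ and $I:=\int_{|x|>1}h(|x|/\delta)\,\eta(dx)$. Conditioning on the number of summands of $V$ gives

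$$e^{-m}I\le Eh(|V|/\delta)\le e^{-m}\sum_{n\ge0}\frac{(cI)^n}{n!}.$$

Thus $\|D_1\|=\|V\|$ has the stated value. ∎

## 4. Proofs of the results

We begin with the lemma of Barndorff-Nielsen (1961).

**Lemma 4.1.** *If $P(A_n)\to0$ and $\sum_nP(A_n\setminus A_{n-1})<\infty$, then almost surely only finitely many $A_n$ occur.*

*Proof.* We have $P(\bigcup_{n\ge k}A_n)\le P(A_k)+\sum_{n>k}P(A_n\setminus A_{n-1})\to0$ as $k\to\infty$. ∎

The next proposition is the core of the paper. Put $X^*(t):=\sup_{s\le t}|X(s)|$.

**Proposition 4.2.** *Let $g\in\mathcal G_1$, $l\in\mathbb N$ and $b:=e^{-lH}$. Almost surely, both as $t\to\infty$ and as $t\to0$,*

$$\frac{\|D_l\|}{1+b}\le\limsup\frac{|X(t)|}{t^Hg(|\log t|)}\le\limsup\frac{X^*(t)}{t^Hg(|\log t|)}\le\frac{\|D_l\|}{1-b}.\tag{4.1}$$

*Proof.* The sign $\pm$ is $+$ for $t\to\infty$ and $-$ for $t\to0$.

*Lower bound.* Let $u_n:=e^{\pm nl}$ for $n\ge1$. The vectors $Y_n:=u_n^{-H}(X(u_n)-X(e^{-l}u_n))$ are independent copies of $D_l$. Put $R(t):=|X(t)|/(t^Hg(|\log t|))$. Both $|\log u_n|$ and $|\log(e^{-l}u_n)|$ are at most $2ln$, so

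$$\frac{|Y_n|}{g(2ln)}\le R(u_n)+b\,R(e^{-l}u_n).$$

Lemma 3.1 (i) now gives the first inequality of (4.1).

*Upper bound.* Put $Z(t):=t^{-H}X^*(t)$. By selfsimilarity, the law of $(Z(s),Z(t))$ depends only on $t/s$. Since $Z(1)\le bZ(e^{-l})+M_l$,

$$P\big(Z(e^{-l})\le r<Z(1)\big)\le P\big(M_l>(1-b)r\big).$$

The events $\{Z(1)>r\}$ and $\{Z(e^{-l})>r\}$ have the same probability, and hence so do their two set differences. Therefore

$$P\big(Z(s)\le r<Z(t)\big)\le P\big(M_l>(1-b)r\big)\qquad\text{whenever } t/s\in\{e^l,e^{-l}\}.\tag{4.2}$$

We may assume $\|D_l\|<\infty$. Take $\delta>\|D_l\|/(1-b)$ and $\theta>0$, and put

$$t_n:=\theta e^{\pm nl},\qquad r_n:=\delta g(n/2),\qquad A_n:=\{Z(t_n)>r_n\}.$$

Then $P(A_n)=P(Z(1)>r_n)\to0$. As $r_{n-1}\le r_n$, (4.2) yields

$$P(A_n\setminus A_{n-1})\le P\big(M_l>(1-b)\delta g(n/2)\big).$$

These bounds are summable, because $\|M_l\|\le\|D_l\|<(1-b)\delta$ by (3.1) and Lemma 3.1 (ii). By Lemma 4.1, almost surely

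$$X^*(t_n)\le\delta\,t_n^H\,g(n/2)\qquad\text{for all large }n.\tag{4.3}$$

Fix $m\in\mathbb N$ and use (4.3) for the finitely many values $\theta=e^{j/m}$, $1\le j\le lm$. If $e^{\pm nl}<t\le e^{\pm nl+l}$, then $t\le t_n\le e^{1/m}t$ for one of these values. Also $|\log t|\ge(n-1)l\ge n/2$ when $n\ge2$. Thus, for large $n$,

$$X^*(t)\le X^*(t_n)\le e^{H/m}\delta\,t^Hg(|\log t|).$$

Let $m\to\infty$ and $\delta\downarrow\|D_l\|/(1-b)$ along a sequence. ∎

*Proof of Theorem 2.1.* The vector $D_{l+1}$ is $D_l$ plus an independent vector, so $\|D_l\|$ increases with $l$ by Lemma 3.1 (iii). Letting $l\to\infty$ in (4.1), we obtain (1.1) at both ends with

$$C=\sup_l\|D_l\|.$$

Condition (2.1) is a restatement of this formula, so (i) and (ii) are proved. Lemma 3.4 and fact (a) turn the formula into (2.2). Under the last hypothesis of (iii) we have $K(r)-K(e^Hr)\asymp K(r)$, which gives the remaining assertion. ∎

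By the formula for $C$ and by (4.1) with $l=1$,

$$\|D_1\|\le C\le(1-e^{-H})^{-1}\|D_1\|.\tag{4.4}$$

*Proof of Theorem 2.3.* Proposition 3.3 gives $G_1\in OR$ and $G_1(\delta g(x))\asymp F(g(x))$ for every $\delta>0$. Both are bounded functions of $x\ge0$. Hence $\|D_1\|=0$ if $\int_0^\infty F(g(x))\,dx$ converges, and $\|D_1\|=\infty$ if it diverges. Now apply (4.4). ∎

*Proof of Theorem 2.2.* If $F\in OR$, Theorem 2.3 excludes $C=1$.

Let $F\notin OR$. Then $G_1\notin OR$ by Proposition 3.3. Since $G_1$ is positive and decreasing, there are $0<y_n\uparrow\infty$ with $G_1(2y_n)\le2^{-n}G_1(y_n)$ for $n\ge1$. Cut $[0,\infty)$ into consecutive intervals of lengths $1/G_1(y_n)$, and let $g=y_n$ on the $n$th interval. Then $g\in\mathcal G_1$, and

$$\int_0^\infty G_1(g(x))\,dx=\infty,\qquad\int_0^\infty G_1(2g(x))\,dx\le1.$$

Thus $1\le\|D_1\|\le2$, and $0<C<\infty$ by (4.4). The function $Cg$ satisfies (1.1) with constant $1$. ∎

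**Remark 4.3.** By (4.1), the law (1.1) holds with the same $C$ for $X^*(t)$ in place of $|X(t)|$. The proof of Theorem 2.1 (i) and (ii) uses only independence, scaling and the triangle inequality, so it is valid in any separable Banach space.

## References

O. Barndorff-Nielsen (1961). On the rate of growth of the partial maxima of a sequence of independent identically distributed random variables. *Math. Scand.* **9**, 383–394.

D. Grahovac and P. Kevei (2024). Tail behavior and almost sure growth rate of supOU processes. arXiv:2402.08584.

J. Hoffmann-Jørgensen (1974). Sums of independent Banach space valued random variables. *Studia Math.* **52**, 159–186.

J. C. Pardo (2007). The upper envelope of positive self-similar Markov processes. arXiv:math/0703071.

K. Sato (1991). Self-similar processes with independent increments. *Probab. Theory Related Fields* **89**, 285–300.

K. Sato (1999). *Lévy Processes and Infinitely Divisible Distributions*. Cambridge University Press.

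T. Shimura and T. Watanabe (2005). Infinite divisibility and generalized subexponentiality. *Bernoulli* **11**, 445–469.

T. Watanabe (1996). Sample function behavior of increasing processes of class $L$. *Probab. Theory Related Fields* **104**, 349–374.

T. Watanabe (2002). Limit theorems for shift selfsimilar additive random sequences. *Osaka J. Math.* **39**, 561–603.

[WY] T. Watanabe and K. Yamamuro (2010). Limsup behaviors of multi-dimensional selfsimilar processes with independent increments. *ALEA Lat. Am. J. Probab. Math. Stat.* **7**, 79–116. arXiv:1003.0552.

K. Yamamuro (2003). Growth of sample functions of selfsimilar additive processes. *Osaka J. Math.* **40**, 187–206.
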